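\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{C}_{\mathrm{KPZ}}}
\newcommand{\CKz}{\mathcal{C}_{\mathrm{KPZ};0}}
\newcommand{\vb}{\,\vert\,}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof that KPZ has no V-shaped invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
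We give a short proof of the theorem of Dunlap and Sorensen that a solution of the KPZ equation with slope $-\theta<0$ at $-\infty$ and slope $\theta$ at $+\infty$ cannot have time-stationary spatial increments. The Clark--Ocone formula, applied to a bounded function of one increment, shows that a stationary solution is locally close to a narrow wedge solution with a randomly placed tip. Shear invariance shows that, with probability at least $1/2$, no position of the tip produces a V. The proof needs no explicit invariant measure, fluctuation exponent, or synchronization theorem. When the invariance of Brownian motion is added as an input, the same estimate gives the whole classification of extremal invariant measures.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\dif W$ be a space-time white noise. This paper concerns the KPZ equation on the line,
\begin{equation}\label{eq:KPZ}
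\dif h=\tfrac12\left[\partial_x^2h+(\partial_xh)^2\right]\dif t+\dif W,
\end{equation}
understood in the Cole--Hopf sense: $\phi=\e^h$ solves the stochastic heat equation $\dif\phi=\frac12\partial_x^2\phi\,\dif t+\phi\,\dif W$.

The recentered height $h(t,\cdot)-h(t,0)$ is a Markov process on the space $\CKz$ defined in Section~\ref{sec:notation}. A probability measure $\nu$ on this space is \emph{invariant} if, whenever $h(0,\cdot)\sim\nu$ is independent of the noise, we have $h(t,\cdot)-h(t,0)\sim\nu$ for all $t\ge0$. In that case we call $h$ a \emph{stationary solution}. The classical examples are the laws $\mu_\theta$ of two-sided Brownian motion with drift $\theta\in\RR$ \cite{BG97}.

Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS22} proved that any other extremal invariant measure would be carried by \emph{V-shaped} functions, meaning that for some $\theta>0$,
\begin{equation}\label{eq:V}
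\lim_{|x|\to\infty}\frac{f(x)}{|x|}=\theta .
\end{equation}
They asked whether this can happen. Dunlap and Sorensen showed that it cannot \cite[Theorem~1.1]{DS24}, and our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{thm:main}
Let $\theta>0$. No invariant measure on $\CKz$ gives full mass to the functions satisfying \eqref{eq:V}.
\end{thm}

Together with \cite{JRS22}, Theorem~\ref{thm:main} yields the following classification \cite[Corollary~1.2]{DS24}. Our method also proves it directly, without \cite{JRS22}.

\begin{thm}\label{thm:class}
Every extremal invariant measure on $\CKz$ equals $\mu_\theta$ for some $\theta\in\RR$.
\end{thm}

\subsection{Approximation by narrow wedge solutions}

Consider an increment $h(T,x)-h(T,0)$ of a stationary solution. Its derivative with respect to the noise at time $T-t$ is the difference of two probability densities: those of the directed polymers run backward for time $t$ from $(T,x)$ and from $(T,0)$. Both live on an interval of length $O(t)$. If they differ by order $1$ in $L^1$, then their squared $L^2$ distance is at least of order $1/t$. We show that such a time $t$ contributes at least order $\dif t/t$ to the variance of a fixed bounded function of the increment. Stationarity makes this contribution independent of $T$. Since $\int_1^\infty\dif t/t=\infty$, the two densities must be close for most $t$.

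Closeness of the densities means that the increments of $h$ nearly agree with those of the narrow wedge solution whose tip is the polymer endpoint. This is Proposition~\ref{prop:wedge}. On the other hand, moving the tip changes all increments of a narrow wedge solution in the same direction. So the family of narrow wedge solutions cannot contain both a V and a suitably shifted and tilted V. These two events are equally likely, so each has probability at most $1/2$. This is Lemma~\ref{lem:noV}, and Theorem~\ref{thm:main} follows.

\subsection{Comparison with previous work}

The proof in \cite{DS24} follows \cite{DR21} in building a V-shaped solution from two solutions $h_\pm$ with slopes $\pm\theta$. It uses the one force--one solution principle of \cite{JRS22} and a Krylov--Bogoliubov argument to reduce to jointly stationary $h_\pm$. It then shows that $(h_+-h_-)(t,0)$ is not tight, using the explicit jointly invariant measures of \cite{GRSS25} and the $t^{2/3}$ variance bound of \cite{BQS11}. The same scheme is carried out for the KPZ fixed point in \cite{DS25}. That approach also identifies the fluctuations of the shock, which ours does not. Our proof of Theorem~\ref{thm:main} uses none of those inputs, and does not use the invariance of $\mu_\theta$. It relies only on the finite-time facts listed in Section~\ref{sec:dynamics}.

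Several ingredients are borrowed. Bounding a variance below by a harmonic series, through a martingale decomposition and the Cauchy--Schwarz inequality, is the method of Newman and Piza \cite{NP95}. Playing such a lower bound against an a priori upper bound, in order to exclude coexisting phases in two dimensions, goes back to Aizenman and Wehr \cite{AW90}. The Clark--Ocone formula with polymer densities as integrands is an established tool for KPZ; see \cite{GK24,GP25}. Merging of polymer marginals, and the recovery of global solutions from ratios of partition functions, are studied by other methods in \cite{BL19,JR20,JRS22}. The comparison argument in Section~\ref{sec:class} is modeled on Liggett's for the exclusion process \cite{Lig76}. What appears to be new is the application of the variance bound to an increment of an unknown stationary solution, and its combination with Lemma~\ref{lem:noV}.

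\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the facts we quote and gives a crude bound on the polymer endpoint. Section~\ref{sec:incr} proves the narrow wedge approximation, and Section~\ref{sec:V} deduces Theorem~\ref{thm:main}. Section~\ref{sec:class}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}\label{sec:notation}

Let $G(t,x)=(2\pi t)^{-1/2}\e^{-x^2/(2t)}$ and $u^-=\max\{-u,0\}$. The norm of $L^p(\RR)$ is $\|\cdot\|_p$, and $\cF_{s,t}$ is the $\sigma$-algebra generated by the noise on $[s,t]\times\RR$. We work on the Polish spaces used in \cite{AJRS22,DS24}:
\[
\CK=\Bigl\{f\in\mathcal C(\RR):\int_\RR\e^{f(x)-ax^2}\,\dif x<\infty\text{ for all }a>0\Bigr\},\qquad
\CKz=\{f\in\CK:f(0)=0\}.
\]
Random initial data are always independent of the noise.

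\subsection{The KPZ dynamics}\label{sec:dynamics}

Let $Z(t,x\vb s,y)$, $s<t$, be the Green's function of the stochastic heat equation, and put $\bar Z(t,x\vb s,y)=Z(t,x\vb s,y)/G(t-s,x-y)$. The solution of \eqref{eq:KPZ} started from $f\in\CK$ is
\[
h(t,x)=\log\phi(t,x),\qquad\phi(t,x)=\int_\RR Z(t,x\vb0,y)\e^{f(y)}\,\dif y .
\]
We use the following standard properties; see \cite[Section~2 and Lemma~3.2]{AJRS22}.

\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z:flow} \emph{Flow.} The field $Z$ is positive and continuous, and $Z(t,\cdot\vb s,\cdot)$ is $\cF_{s,t}$-measurable. Solutions stay in $\CK$ and satisfy $\phi(t,x)=\int Z(t,x\vb s,y)\phi(s,y)\,\dif y$.
\item\label{Z:sym} \emph{Shift and shear invariance.} For $a,b\in\RR$, the law of the process $(x,y)\mapsto\bar Z(t,x+a\vb s,y+b)$ depends only on $t-s$.
\item\label{Z:mom} \emph{Moments.} We have $\EE\bar Z=1$. For every $p\in\RR$ and $T<\infty$, the moments $\EE[\bar Z(t,x\vb s,y)^p]$ are bounded uniformly over $0<t-s\le T$ and $x,y\in\RR$.
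\item\label{Z:mon} \emph{Monotonicity.} Almost surely, $y\mapsto Z(t,x'\vb s,y)/Z(t,x\vb s,y)$ is increasing whenever $x<x'$.
\end{enumerate}

We also use two facts about the Malliavin derivative $D$ with respect to the noise, whose $L^2$ domain is denoted $\mathbb D^{1,2}$. First, for deterministic $f\in\CK$ we have $\phi(t,x)\in\mathbb D^{1,2}$ and
\begin{equation}\label{eq:D}
D_{s,y}\phi(t,x)=Z(t,x\vb s,y)\phi(s,y),\qquad0<s<t;
\end{equation}
see \cite[Proposition~5.1]{CHN21} and \cite[Section~2]{GP25}. This is the termwise derivative of the chaos series. The differentiated series converges because, by \ref{Z:mom} and Minkowski's inequality, the right side of \eqref{eq:D} has norm at most $C_t\int G(t,x-z)\e^{f(z)}\,\dif z$ in $L^2(\PP\otimes\dif s\otimes\dif y)$.

Second, if $X\in\mathbb D^{1,2}$ is $\cF_{0,T}$-measurable, then
\begin{equation}\label{eq:CO}
\Var X=\int_0^T\EE\bigl\|\EE[D_{s,\cdot}X\mid\cF_{s,T}]\bigr\|_2^2\,\dif s .
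\end{equation}
This is the Clark--Ocone formula \cite[Proposition~6.3]{CKNP21} and the It\^o isometry, applied to the time-reversed noise. It will matter that the conditioning is on the noise \emph{after} time $s$.

\subsection{The polymer endpoint}

Given a solution $h$ with initial data $f$, define the probability density
\[
\rho_{t,x}(y)=Z(t,x\vb0,y)\,\e^{f(y)-h(t,x)} .
\]
It describes the endpoint of the polymer run backward from $(t,x)$. The only estimate we need is that this endpoint moves at most linearly in $t$.

\begin{lem}\label{lem:spread}
Suppose that $A=\sup_y|f(y)|/(1+|y|)$ is almost surely finite. Then
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\ \sup_{t\ge1}\ \EE\int_{|y|>Mt}\rho_{t,x}(y)\,\dif y=0\qquad\text{for every }x\in\RR .
\end{equation}
\end{lem}

\begin{proof}
First let $f$ be deterministic, and let $C$ denote constants depending only on $A$ and $x$. By Jensen's inequality,
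\begin{equation}\label{eq:jensen}
\int|y|\rho_{t,x}(y)\,\dif y\le\log\int\e^{|y|}\rho_{t,x}(y)\,\dif y\le\log\int Z(t,x\vb0,y)\e^{f(y)+|y|}\,\dif y+h(t,x)^- .
\end{equation}
For $t\ge1$, the first term on the right has mean at most $\log\int G(t,x-y)\e^{f(y)+|y|}\,\dif y\le Ct$. For the second term, \ref{Z:flow}, Jensen's inequality, and the bound $\log z\ge-1/z$ give
\[
h(t,x)^-\le\int G(t-s,x-y)\left[\bar Z(t,x\vb s,y)^{-1}+h(s,y)^-\right]\dif y .
\]
By \ref{Z:mom}, there is a constant $c$ such that $\EE\bar Z^{-1}\le c$ when $t-s\le1$. Taking expectations and iterating over $\lceil t\rceil$ time steps, we obtain
\[
\EE[h(t,x)^-]\le c\lceil t\rceil+\int G(t,x-y)|f(y)|\,\dif y\le Ct,\qquad t\ge1 .
\]
Thus the left side of \eqref{eq:jensen} has mean at most $Ct$.

For random $f$, condition on $f$ and use Markov's inequality. The supremum in \eqref{eq:tight} is at most $\EE[1\wedge(C(A,x)/M)]$, which tends to $0$ by bounded convergence.
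\end{proof}

\section{Increments of stationary solutions}\label{sec:incr}

Throughout this section, $\nu$ is an invariant measure and $h$ is the solution started from $f\sim\nu$. We compare the increments of $h$ with those of the narrow wedge solution with tip $y$:
\[
H_t(x)=h(t,x)-h(t,0),\qquad N_t(x,y)=\log\frac{Z(t,x\vb0,y)}{Z(t,0\vb0,y)} .
\]
They are related by the identity
\begin{equation}\label{eq:tilt}
\rho_{t,x}(y)=\e^{N_t(x,y)-H_t(x)}\rho_{t,0}(y).
\end{equation}
Let $F(u)=\e^u/(1+\e^u)$, and set
\begin{equation}\label{eq:k}
k_{t,x}(y)=\EE\left[F'(H_t(x))\bigl(\rho_{t,x}(y)-\rho_{t,0}(y)\bigr)\bigm|\cF_{0,t}\right].
\end{equation}
This conditional expectation holds the noise fixed and integrates $f$ against $\nu$.

\begin{lem}\label{lem:var}
For every $x\in\RR$, we have $\int_0^\infty\EE\|k_{t,x}\|_2^2\,\dif t\le1$.
\end{lem}

\begin{proof}
Fix $T>0$. For $0<s<T$, define
\[
q_{s,z}(y)=Z(T,z\vb s,y)\,\e^{h(s,y)-h(T,z)},\qquad\Delta_s=F'(H_T(x))\,(q_{s,x}-q_{s,0}).
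\]
Each $q_{s,z}$ is a probability density by \ref{Z:flow}. We claim that
\begin{equation}\label{eq:Delta}
\int_0^T\EE\bigl\|\EE[\Delta_s\mid\cF_{s,T}]\bigr\|_2^2\,\dif s\le1 .
\end{equation}

First take $f$ deterministic. We apply \eqref{eq:CO} to a regularization of $F(H_T(x))$. Write $a=\phi(T,x)$ and $b=\phi(T,0)$, so that $F(H_T(x))=a/(a+b)$ and $F'(H_T(x))=ab/(a+b)^2$. For $\delta>0$, the variable $X_\delta=a/(a+b+\delta)$ is a smooth function of $(a,b)\in[0,\infty)^2$ with bounded gradient. By \eqref{eq:D} and the chain rule, $X_\delta\in\mathbb D^{1,2}$ and
\[
D_{s,\cdot}X_\delta=\frac{a(b+\delta)\,q_{s,x}-ab\,q_{s,0}}{(a+b+\delta)^2}.
\]
This is dominated by $q_{s,x}+q_{s,0}$ and tends to $\Delta_s$ as $\delta\downarrow0$. It therefore converges in $L^1(\PP\otimes\dif s\otimes\dif y)$, and so do its conditional expectations. Since $\Var X_\delta\le1$, formula \eqref{eq:CO} and Fatou's lemma along a subsequence give \eqref{eq:Delta}.

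Integrating over $f\sim\nu$ gives \eqref{eq:Delta} with conditioning on both $f$ and $\cF_{s,T}$. By Jensen's inequality, removing $f$ from the conditioning can only decrease the left side. This proves the claim.

Now we use stationarity. Let $t=T-s$. The quantity inside the conditional expectation in \eqref{eq:k} is a function of the pair $(f,Z(t,\cdot\vb0,\cdot))$. By \ref{Z:flow}, $\Delta_s$ is the same function of the pair
\[
\bigl(h(s,\cdot)-h(s,0),\ Z(T,\cdot\vb s,\cdot)\bigr).
\]
The first entry has law $\nu$ and is independent of $\cF_{s,T}$. The second is $\cF_{s,T}$-measurable and has the law of $Z(t,\cdot\vb0,\cdot)$. Hence $\EE[\Delta_s\mid\cF_{s,T}]$ has the law of $k_{t,x}$, and \eqref{eq:Delta} reads $\int_0^T\EE\|k_{t,x}\|_2^2\,\dif t\le1$. Let $T\to\infty$.
\end{proof}

Let $Y_t$ be a random variable whose conditional density, given $f$ and the noise, is $\rho_{t,0}$.

\begin{prop}\label{prop:wedge}
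Suppose that the stationary solution $h$ satisfies \eqref{eq:tight}. For $x\in\RR$ and $\eps>0$, let
\[
S(x,\eps)=\bigl\{t\ge1:\PP\bigl(|H_t(x)-N_t(x,Y_t)|>\eps\bigr)>\eps\bigr\}.
\]
Then $\int_{S(x,\eps)}\dif t/t<\infty$. In particular, finitely many such sets cannot cover $[1,\infty)$.
\end{prop}

\begin{proof}
Abbreviate $H=H_t(x)$ and $N(y)=N_t(x,y)$. The function
\[
\Psi(u,v)=F'(u)\bigl(F(v)-F(u)\bigr)\bigl(\e^{v-u}-1\bigr)
\]
is continuous, vanishes when $v=u$, and increases strictly as $v$ moves away from $u$ in either direction. So for each $K$ it is bounded below by a positive constant on $\{|u|\le K,\ |v-u|\ge\eps\}$. The law of $H$ does not depend on $t$, so we can fix $K$ with $\PP(|H|>K)\le\eps/2$ for all $t$. It follows that there is a $c>0$ such that
\begin{equation}\label{eq:lower}
\EE\Psi(H,N(Y_t))\ge2c\qquad\text{for all }t\in S(x,\eps).
\end{equation}

On the other hand, \eqref{eq:tilt} gives
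\begin{align}
\EE\Psi(H,N(Y_t))&=\EE\int\bigl(F(N(y))-F(H)\bigr)F'(H)\bigl(\rho_{t,x}(y)-\rho_{t,0}(y)\bigr)\,\dif y\notag\\
&=\EE\int F(N(y))\,k_{t,x}(y)\,\dif y\ \le\ \EE\|k_{t,x}\|_1 .\label{eq:upper}
\end{align}
In the second equality, the term containing $F(H)$ vanishes because both densities integrate to $1$, and we used that $N(y)$ is $\cF_{0,t}$-measurable.

Since $0<F'\le1$, hypothesis \eqref{eq:tight} provides an $M$ such that $\EE\int_{|y|>Mt}|k_{t,x}(y)|\,\dif y\le c$ for all $t\ge1$. For $t\in S(x,\eps)$, we conclude from \eqref{eq:lower}, \eqref{eq:upper}, and the Cauchy--Schwarz inequality that
\[
c\le\EE\int_{|y|\le Mt}|k_{t,x}(y)|\,\dif y\le\bigl(2Mt\,\EE\|k_{t,x}\|_2^2\bigr)^{1/2}.
\]
Lemma~\ref{lem:var} now gives $\int_{S(x,\eps)}\dif t/t\le2M/c^2$.
\end{proof}

\section{V-shaped solutions}\label{sec:V}

We next show that, with probability at least $1/2$, no narrow wedge solution resembles $\theta|x|$ at the four points $-L,0,L,2L$. For fixed $t,L>0$, define the slopes
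\[
\sigma_j(y)=\frac{N_t((j+1)L,y)-N_t(jL,y)}{L},\qquad j\in\mathbb Z,\ y\in\RR .
\]

\begin{lem}\label{lem:noV}
For all $t,L,\theta>0$, the event
\[
E=\bigl\{\text{for some }y\in\RR:\ \sigma_{-1}(y)<-\theta/2,\ \ \sigma_0(y)>\theta/2,\ \ \sigma_1(y)<3\theta/2\bigr\}
\]
has probability at most $1/2$.
\end{lem}

\begin{proof}
Separating out the heat kernel, we have
\[
\sigma_j(y)=\frac1L\log\frac{\bar Z(t,(j+1)L\vb0,y)}{\bar Z(t,jL\vb0,y)}+\frac{y-(j+\frac12)L}{t}.
\]
By \ref{Z:sym}, the process $\sigma_j'(y)=\theta+\sigma_{j-1}(y-L-\theta t)$, indexed by $(j,y)$, therefore has the same law as $\sigma$. Let $E'$ be the event defined as $E$ is, with $\sigma'$ in place of $\sigma$. Then $\PP(E')=\PP(E)$.

On $E'$, the conditions on $\sigma'_0$ and $\sigma'_1$ provide a point $y'$ with $\sigma_{-1}(y')>-\theta/2$ and $\sigma_0(y')<\theta/2$. On $E\cap E'$ we would thus have points $y,y'$ with
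\[
\sigma_{-1}(y)<\sigma_{-1}(y')\qquad\text{and}\qquad\sigma_0(y)>\sigma_0(y').
\]
Both $\sigma_{-1}$ and $\sigma_0$ are increasing by \ref{Z:mon}, so this requires both $y<y'$ and $y>y'$. Hence $\PP(E\cap E')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\nu$ is invariant and that $\nu$-almost every $f$ satisfies \eqref{eq:V}. Let $h$ be the corresponding stationary solution. By \eqref{eq:V} and stationarity, we can fix $L$ so large that, for every $t$,
\[
\PP\Bigl(\bigl|H_t(x)-\theta|x|\bigr|<\theta L/8\text{ for all }x\in\{-L,L,2L\}\Bigr)\ge\frac78 .
\]
Let $\eps=\min\{\theta L/8,1/12\}$. A continuous function satisfying \eqref{eq:V} grows at most linearly, so \eqref{eq:tight} holds by Lemma~\ref{lem:spread}. By Proposition~\ref{prop:wedge}, there is a time $t\ge1$ outside $S(-L,\eps)\cup S(L,\eps)\cup S(2L,\eps)$. At this time, with probability at least $7/8-3\eps\ge5/8$,
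\[
\bigl|N_t(x,Y_t)-\theta|x|\bigr|<\theta L/4\qquad\text{for all }x\in\{-L,0,L,2L\}.
\]
On this event, the slopes $\sigma_{-1}(Y_t)$, $\sigma_0(Y_t)$, $\sigma_1(Y_t)$ differ by less than $\theta/2$ from $-\theta$, $\theta$, $\theta$, respectively. Thus $\PP(E)\ge5/8$, contradicting Lemma~\ref{lem:noV}.
\end{proof}

\begin{rem}
Without noise, $\log\cosh(\theta x)+\theta^2t/2$ is a V-shaped solution with stationary increments. The step that fails in that case is Lemma~\ref{lem:var}. If $\dif W$ is replaced by $\beta\,\dif W$, then \eqref{eq:D} gains a factor $\beta$ and the bound in the lemma becomes $\beta^{-2}$.
\end{rem}

\section{Classification of the invariant measures}\label{sec:class}

Here we use two further known facts. Each $\mu_\alpha$ is invariant (\cite[Proposition~B.1]{BG97} and shear invariance). Also, asymptotic slopes are conserved: if $f(x)/x$ has a finite limit as $|x|\to\infty$, then almost surely $h(t,x)/x$ has the same limit \cite[Proposition~2.13]{AJRS22}.

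\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\nu$ be an extremal invariant measure, with stationary solution $h$. For each $\alpha\in\mathbb Q$, let $h^\alpha$ be a solution driven by the same noise and started from $f^\alpha\sim\mu_\alpha$. A superscript $\alpha$ marks objects built from $h^\alpha$. Each $h^\alpha$ satisfies \eqref{eq:tight} by Lemma~\ref{lem:spread}.

\medskip\noindent\emph{Step 1: $h$ satisfies \eqref{eq:tight}.}
For $y>Mt\ge y'$, property \ref{Z:mon} gives
\[
Z(t,x\vb0,y)\,Z(t,x+1\vb0,y')\le Z(t,x+1\vb0,y)\,Z(t,x\vb0,y').
\]
Multiply by $\e^{f(y)+f^\alpha(y')}$, integrate over $y>Mt\ge y'$, and enlarge the domain on the right to $\RR^2$. With $I=h(t,x+1)-h(t,x)$, this yields
\[
\Bigl(\int_{Mt}^\infty\rho_{t,x}\Bigr)\Bigl(1-\int_{Mt}^\infty\rho^\alpha_{t,x+1}\Bigr)\le1\wedge\e^{I-I^\alpha}.
\]
Consequently,
\[
\EE\int_{Mt}^\infty\rho_{t,x}\le\EE\int_{Mt}^\infty\rho^\alpha_{t,x+1}+\PP(I>\alpha/3)+\PP(I^\alpha<2\alpha/3)+\e^{-\alpha/3}.
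\]
The law of $I$ does not depend on $t$, and $I^\alpha\sim\mathcal N(\alpha,1)$. So the right side can be made small uniformly in $t\ge1$ by taking first $\alpha$ and then $M$ large. The integral over $y<-Mt$ is treated symmetrically, with $x-1$ in place of $x+1$ and $\alpha\to-\infty$.

\medskip\noindent\emph{Step 2: a monotone coupling.}
Enumerate $\mathbb Q$. By Proposition~\ref{prop:wedge}, we can choose $t_n\ge1$ outside all the sets $S(x,1/n)$ and $S^\alpha(x,1/n)$ with $x$ and $\alpha$ among the first $n$ rationals. The families $(H_{t_n},(H^\alpha_{t_n})_{\alpha\in\mathbb Q})$ have fixed marginal laws, so they are tight in the product topology. Let $(g,(g^\alpha)_{\alpha\in\mathbb Q})$ be a subsequential limit in law. Then $g\sim\nu$ and $g^\alpha\sim\mu_\alpha$.

By \ref{Z:mon}, the function $x\mapsto N_{t_n}(x,Y_{t_n})-N_{t_n}(x,Y^\alpha_{t_n})$ is monotone. At each rational $x$, its difference from $H_{t_n}(x)-H^\alpha_{t_n}(x)$ tends to $0$ in probability. Monotone vectors form a closed set, so $g-g^\alpha$ is almost surely monotone on every finite set of rationals. By continuity, it is monotone on $\RR$.

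\medskip\noindent\emph{Step 3: identification of $\nu$.}
Since $g(0)=g^\alpha(0)=0$, Step~2 shows that for each $\alpha$, either $g(x)/x\ge g^\alpha(x)/x$ for all $x\ne0$, or the reverse inequality holds for all $x\ne0$. As $g^\alpha(x)/x\to\alpha$, no rational lies strictly between the lower and upper limits of $g(x)/x$ as $|x|\to\infty$. Hence $\Theta=\lim_{|x|\to\infty}g(x)/x$ exists in $[-\infty,\infty]$. The first alternative holds when $\alpha<\Theta$, and the second when $\alpha>\Theta$. In particular, $\PP(\Theta=\infty)\le\PP(g(1)\ge g^\alpha(1))$, which tends to $0$ as $\alpha\to\infty$. Similarly, $\PP(\Theta=-\infty)=0$.

Because slopes are conserved, conditioning $\nu$ on an event of positive probability determined by the slope gives another invariant measure. Extremality therefore forces $\Theta$ to equal a constant $\theta$ almost surely. For rationals $\alpha<\theta<\alpha'$, we then have $g^\alpha(x)/x\le g(x)/x\le g^{\alpha'}(x)/x$ for all $x\ne0$, and so
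\[
\EE|g(x)-g^\alpha(x)|\le(\alpha'-\alpha)|x| .
\]
Letting $\alpha\uparrow\theta$ and $\alpha'\downarrow\theta$, we find that $g$ has the finite-dimensional distributions of $\mu_\theta$. Thus $\nu=\mu_\theta$.
\end{proof}

\end{document}
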